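\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cone}{cone}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

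\title{Affine monoids of parabolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M32, 14M27; Secondary 14E30, 14M15, 17B63}
\keywords{Algebraic monoid, group embedding, parabolic subgroup, Poisson structure, invariant valuation, idempotent, affine Grassmannian}

\begin{abstract}
We consider normal affine monoids whose group of invertible elements is isogenous to a parabolic subgroup of a reductive group, and classify those to which the standard Poisson structure extends. They are given by polyhedral subcones of an explicit cone and have rational singularities. This class contains all reductive monoids, all noncommutative monoids of corank one, and all monoids with an active group. We describe their boundary divisors in terms of the Langlands dual group, and extend the classification of reductive monoids by Weyl invariant cones to monoids of parabolic type that are regular in codimension one. Without the Poisson condition, every normal singularity occurs up to a smooth factor.
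\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. By an affine monoid we mean a normal irreducible affine variety $X$ together with an associative morphism $X\times X\to X$ that has a unity. The invertible elements form a connected affine algebraic group $G(X)$, open in $X$. The basic problem of the theory is to describe the monoids with a given group $G(X)$. General references are~\cite{Pu,Re,Ri,Vi}.

For reductive groups the answer is classical. Monoids correspond to strictly convex polyhedral cones invariant under the Weyl group, see~\cite{Re,Ri,Vi}.

For other groups much less is known. Monoid structures on $\AA^3$ are listed in~\cite{ABZ,AAZ}. Commutative monoids of corank one are found in~\cite{DZ}, and noncommutative monoids of dimension two in~\cite{Bi}. In~\cite{Za}, Zaitseva proves that a monoid with group $\GG_a\rtimes T$, where $T$ is a torus, is a toric variety, and that the multiplication is given by a pair of Demazure roots. In~\cite{NZ}, this is extended to active groups $\GG_a^k\rtimes T$, where $T$ acts with linearly independent weights. The last two works rely on an open orbit of $T\times T$. There is no such orbit already for upper triangular $3\times3$ matrices, see~\cite[Example~2]{Za}.

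In this work, $G(X)$ is any group isogenous to a parabolic subgroup of a reductive group. This covers reductive groups, active groups, and all Borel subgroups, so neither the nilpotency class of the unipotent radical nor the codimension of a general $(T\times T)$-orbit is bounded. Such a group has a standard Poisson structure, and we call $X$ a \emph{Poisson monoid} if the structure extends to $X$. For reductive and active groups this is automatic.

In Proposition~\ref{toric_prop} we show that $X$ is Poisson if and only if its boundary divisors are toric with respect to a certain open torus in $G(X)$, although this torus need not act on $X$. Theorem~\ref{main_thm} classifies Poisson monoids by polyhedral subcones of an explicit cone $\cV$ and shows that they have rational singularities. The inequalities of $\cV$ generalize the two Demazure roots of~\cite{Za}. The main point is that every subcone with an obvious positivity property gives a finitely generated algebra, see Section~\ref{proof_sec}. In Theorem~\ref{idemp_thm} we deduce that the classification by Weyl invariant cones holds for all groups under consideration, for monoids in which the orbits of idempotents are dense in the boundary.

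In Theorem~\ref{dual_thm}, lattice points of $\cV$ are counted by branching multiplicities of the Langlands dual group. Theorem~\ref{path_thm} characterizes Poisson monoids by the group structure alone: their boundary divisors are reached by general products of one-parameter subgroups. We do not classify the remaining monoids, and Theorem~\ref{wild_thm} explains why some restriction is needed. Up to a smooth factor, every normal singularity occurs on a monoid whose group is that of upper triangular matrices.

We use several known ideas. For Borel subgroups, $\cV$ is, up to conventions, the cone of Berenstein and Kazhdan~\cite{BK}. Tropical points are related to Mirkovi\'c--Vilonen cycles in~\cite{Kam,GS} and to poles of a volume form in~\cite{GHK}. Describing invariant valuations by formal curves goes back to~\cite{LV}. Closures of Borel subgroups in wonderful compactifications are studied in~\cite{BP}, and cluster structures on reductive monoids in~\cite{SY}.

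\section{Groups of parabolic type and toric charts}

By~\cite[Proposition~1]{Ri}, affine monoids with group $G$ are exactly the normal affine varieties that contain $G$ as a dense open subset and to which the action of $G\times G$ extends. We identify such a monoid $X$ with the subalgebra $\KK[X]\subseteq\KK[G]$; its comultiplication is restricted from $\KK[G]$.

Embedding $X$ into a matrix monoid and taking the determinant, we get a character $\chi\in\KK[X]$ of $G$ with $X\setminus G=\{\chi=0\}$. The components of this set are the \emph{boundary divisors}. By normality,
\begin{equation}\label{boundary_eq}
\KK[X]=\{f\in\KK[G]\mid \ord_Df\ge0\text{ for all boundary divisors }D\}.
\end{equation}

\begin{definition}
A connected affine algebraic group $G$ is \emph{of parabolic type} if there is an isogeny of $G$ onto a parabolic subgroup $P$ of a connected reductive group $H$.
\end{definition}

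For instance, an active group $\GG_a^k\rtimes T$ is isogenous to a Borel subgroup of the product of $\mathrm{PGL}_2^k$ and a torus.

From now on $G$ is of parabolic type and $n=\dim G$. Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq P$, the opposite Borel subgroup $B^-\subseteq H$, and the Levi subgroup $L\supseteq T$ of $P$. The subscript $u$ denotes the unipotent radical. Let $I$ and $J\subseteq I$ index the simple roots of $H$ and $L$, and let $w_0$ and $w_J$ be the longest elements of their Weyl groups. For $i\in I\sqcup(-J)$, let $x_i\colon\GG_a\to P$ be the root subgroup of the root $\alpha_i$, where $\alpha_{-i}=-\alpha_i$. The kernel of $G\to P$ lies in every maximal torus, so $T$, $B$ and $x_i$ lift to $G$. We keep the same letters for the lifts.

Identify $\Lie H$ with its dual by an invariant nondegenerate symmetric form, and trivialize the tangent bundle by right translations. Let $R$ be the operator equal to $1$, $\frac12$, $0$ on $\Lie B_u$, $\Lie T$, $\Lie B^-_u$, respectively. The \emph{standard Poisson structure} $\pi$ is given at $x\in H$ by
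\begin{equation}\label{pi_eq}
\pi_x=R-\Ad_x\circ R\circ\Ad_x^{-1}.
\end{equation}
We recall its properties, see~\cite{KZ}. The multiplication is a Poisson map. The bivector $\pi$ vanishes on $T$ and is $(T\times T)$-invariant. The double Bruhat cells $BwB\cap B^-w'B^-$ and their closures are Poisson subvarieties. In particular, so are $P$, $B$, and $Tx_i(\KK^\times)$. We lift the structure from $P$ to $G$.

\begin{definition}
An affine monoid $X$ with group $G$ is \emph{Poisson} if $\KK[X]$ is closed under the Poisson bracket of $\KK[G]$.
\end{definition}

By~\eqref{pi_eq}, $\pi$ is a sum of wedge products of vector fields of the action of $H\times H$. Hence every reductive monoid is Poisson.

Let $G^\circ\subseteq G$ be the preimage of the open subset $Bw_JB\cap B^-w_0B^-$ of $P$. Let $(i_1,\dots,i_\ell)$ be a shuffle of a reduced word for $w_0$ in the letters $I$ and a reduced word for $w_J$ in the letters $-J$. By~\cite[Theorem~1.2]{FZ}, the map
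\[
\TT=T\times(\KK^\times)^\ell\to G^\circ,\qquad (h,t_1,\dots,t_\ell)\mapsto h\,x_{i_1}(t_1)\cdots x_{i_\ell}(t_\ell),
\]
is an open embedding. It is stated there for simply connected semisimple groups, and carries over by taking products with tori and isogenies. We call $\TT\subseteq G$ a \emph{chart}. Let $M$ and $N$ be its lattices of characters and cocharacters, and write $\chi^u$ for the character $u\in M$. The group $T\times T$ acts on $\TT$ by translations, and the character group $\fX(G)$ is a sublattice of $M$.

\begin{lemma}\label{chart_lem}
\begin{enumerate}
\item[(a)] On every chart, $\pi$ is invariant under translations of $\TT$.
\item[(b)] At every point of $G^\circ$, the tangent space is spanned by Hamiltonian vector fields and by the fields of $T\times T$.
\item[(c)] There is a regular $n$-vector field $\eta$ on $G$ that has no zeros on $G^\circ$ and is translation invariant on every chart.
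\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $T\times T$ acts transitively by translations on the torus $Tx_i(\KK^\times)$, so $\pi$ is translation invariant there. The product map $\prod_jTx_{i_j}(\KK^\times)\to\TT$ is Poisson, and it is a surjective homomorphism of tori. This gives (a).

(b) A tangent vector at $x\in G^\circ$ can be written both as $b_1+\Ad_xb_2$ with $b_k\in\Lie B$ and as $c_1+\Ad_xc_2$ with $c_k\in\Lie B^-$. Put $z=b_1-c_1=\Ad_x(c_2-b_2)$. Modulo $\Lie T$ we have $Rz\equiv b_1$ and $R(c_2-b_2)\equiv-b_2$. Hence $\pi_x(z)\equiv b_1+\Ad_xb_2$ modulo $\Lie T+\Ad_x\Lie T$.

(c) Let $2k$ be the generic rank of $\pi$. By (b), there are fields $\xi_j$ of $T\times T$ such that $\eta=\pi^k\wedge\xi_1\wedge\dots\wedge\xi_{n-2k}\ne0$. By (a), $\eta$ is translation invariant on every chart.

The commutator of $\xi_j$ with a Hamiltonian field is Hamiltonian, and the wedge product of $\pi^k$ with a Hamiltonian field is zero. So the Lie derivative of $\eta$ along each field from (b) vanishes. Thus the ideal of zeros of $\eta$ on $G^\circ$ is stable under all vector fields. Being nonzero, it is the unit ideal.
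\end{proof}

Write $\eta=\Delta\eta_0$, where $\eta_0$ is a nonzero left invariant $n$-vector field and $\Delta\in\KK[G]$. Let $\Omega$ be the rational $n$-form dual to $\eta$. On each chart, $\Omega$ is an invariant volume form of the torus.

\section{Preliminaries on valuations}

By a \emph{valuation} we mean a function $v=c\ord_D$ on $\KK(G)$, where $c\in\ZZ_{\ge0}$ and $D$ is a prime divisor on a normal variety birational to $G$. Valuations of this kind remain so after restriction to a subfield, see~\cite[Appendix~B]{Ti}. We write $\cO_v$ for the valuation ring, and say that $v$ is \emph{invariant} if it is fixed by $G\times G$.

Let $\Theta_v$ be the space of derivations $\delta$ of $\KK(G)$ with $v(\delta f)\ge v(f)$ for all $f$. A connected subgroup of $G\times G$ fixes $v$ if and only if its Lie algebra acts by elements of $\Theta_v$. Indeed, both conditions say that the subspaces $\{f\in\KK[G]\mid v(f)\ge m\}$ are stable.

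\subsection{Monomial valuations}
Fix a chart $\TT$. A vector $a\in N$ defines the \emph{monomial} valuation
\[
v_a\Bigl(\sum c_u\chi^u\Bigr)=\min\{\langle a,u\rangle\mid c_u\ne0\}.
\]

\begin{lemma}\label{monom_lem}
A valuation $v$ is monomial if and only if $\Lie\TT\subseteq\Theta_v$. For every divisor $D$ we have $\ord_D\Omega\ge-1$, with equality if and only if $\ord_D$ is monomial.
\end{lemma}

\begin{proof}
Clearly, $\Lie\TT\subseteq\Theta_{v_a}$. Conversely, each term of a Laurent polynomial $f$ is obtained from $f$ by applying a polynomial in elements of $\Lie\TT$. So if $\Lie\TT\subseteq\Theta_v$, then each term has value at least $v(f)$, and $v$ is monomial.

For $v=\ord_D$, the $\cO_v$-module $\Theta_v$ is dual to the module of $1$-forms with a logarithmic pole along $D$. Since $\Omega$ is a product of forms $d\log\chi^u$, its pole has order at most one. If there is a pole, then these forms are a basis of that module, so the dual fields lie in $\Theta_v$. They span $\Lie\TT$. Finally, $\Omega$ has a pole along every toric divisor.
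\end{proof}

\subsection{Poisson valuations}
We call $v$ \emph{Poisson} if $v(\{f,g\})\ge v(f)+v(g)$ for all $f,g$.

\begin{lemma}\label{poisson_lem}
Let $\cO_v$ be closed under the bracket, and let $\{y,\cO_v\}\subseteq y\cO_v$ for some $y$ with $v(y)\ne0$. Then $v$ is Poisson.
\end{lemma}

\begin{proof}
The expression $\{f,g\}/(fg)$ takes products in each argument to sums. It lies in $\cO_v$ if $g$ is a unit and $f$ is either a unit or $y$. As the characteristic is zero, it then lies in $\cO_v$ if $g$ is a unit and $f$ is a uniformizer. It vanishes if $f=g$. These cases imply the general one.
\end{proof}

The next statement takes the place of~\cite[Propositions~1 and~2]{Za}.

\begin{proposition}\label{toric_prop}
A $(T\times T)$-invariant valuation is Poisson if and only if it is monomial. An affine monoid with group $G$ is Poisson if and only if the valuations of all its boundary divisors are monomial.
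\end{proposition}

\begin{proof}
By Lemma~\ref{chart_lem}(a), $\{\chi^u,\chi^{u'}\}$ is a scalar multiple of $\chi^{u+u'}$. Hence monomial valuations are Poisson. If $v$ is Poisson and $(T\times T)$-invariant, then $\Theta_v$ contains the fields $\chi^{-u}\{\chi^u,\cdot\,\}$ and the fields of $T\times T$. They lie in $\Lie\TT$ and span it by Lemma~\ref{chart_lem}(b). So $v$ is monomial by Lemma~\ref{monom_lem}.

If all boundary valuations of $X$ are Poisson, then $X$ is Poisson by~\eqref{boundary_eq}. Conversely, let $X$ be Poisson, let $v$ be a boundary valuation, and take $\chi\in\fX(G)$ with $v(\chi)>0$. The form $d\log\chi$ is represented by an element $z$ of the center of $\Lie L$. Since $\Ad_x^{-1}z-z\in\Lie P_u$, formula~\eqref{pi_eq} gives $\pi_x(z)=\frac12(\Ad_xz-z)$. Thus $\chi^{-1}\{\chi,\cdot\,\}$ is a field of $T\times T$ and preserves $\cO_v$. By Lemma~\ref{poisson_lem}, $v$ is Poisson.
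\end{proof}

In particular, a valuation that is monomial in one chart is monomial in all of them. If $G$ is active, then $T\times T$ is transitive on $\TT$, so all monoids with group $G$ are Poisson.

\section{Classification results}

Let $\delta$ be one of the $2(|I|+|J|)$ vector fields of left or right multiplication by the subgroups $x_i$. Define a Laurent polynomial $W_\delta\in\KK[\TT]$ by the Lie derivative
\[
\mathcal L_\delta\Omega=-W_\delta\,\Omega .
\]
Let $\mathfrak R\subseteq M$ be the finite set of exponents that occur in the polynomials $W_\delta$. Put
\[
\cV=\{a\in N_\QQ\mid\langle a,e\rangle\ge0\text{ for all }e\in\mathfrak R\}.
\]
For a rational polyhedral cone $\sigma\subseteq\cV$ consider the algebra
\[
A(\sigma)=\KK[G]\cap\bigoplus_{u\in\sigma^\vee\cap M}\KK\chi^u .
\]
It consists of those $f\in\KK[G]$ with $v_a(f)\ge0$ for all generators $a$ of $\sigma$.

\begin{definition}
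The cone $\sigma\subseteq\cV$ is \emph{admissible} if some element of $\fX(G)$ is positive on $\sigma\setminus\{0\}$. An admissible cone is \emph{reduced} if $A(\sigma)$ becomes larger whenever one of the rays of $\sigma$ is omitted.
\end{definition}

The main result is the following.

\begin{theorem}\label{main_thm}
Let $G$ be a group of parabolic type. For every admissible cone $\sigma\subseteq\cV$, the algebra $A(\sigma)$ is finitely generated, and $X(\sigma)=\Spec A(\sigma)$ is a Poisson monoid with group $G$. It has rational singularities; in particular, it is Cohen--Macaulay.

Conversely, every Poisson monoid with group $G$ equals $X(\sigma)$ for a unique reduced admissible cone $\sigma$. The valuations of its boundary divisors are the $v_a$, where $a$ runs over the primitive vectors on the rays of $\sigma$.
\end{theorem}

\begin{example}
Let $G=\GG_a\rtimes T$ be noncommutative. Write its elements as $\alpha\cdot t=t\cdot\beta$ with $\alpha,\beta\in\GG_a$. The chart is $\{\alpha\ne0\}$, and $G$ is the toric variety of a ray with primitive vector $p$. The two polynomials $W_\delta$ are $\alpha^{-1}=\chi^{e_1}$ and $\beta^{-1}=\chi^{e_2}$. So $X(\sigma)$ is the toric variety of $\cone(\sigma,p)$, and the condition $\sigma\subseteq\cV$ makes $e_1,e_2$ Demazure roots corresponding to $p$. This is the noncommutative case of~\cite[Theorem~1]{Za}. With $k$ pairs of roots one gets the active monoids of~\cite{NZ}.
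\end{example}

\begin{example}
Let $G$ be the group of invertible upper triangular $3\times3$ matrices, with the chart $\mathrm{diag}(h_1,h_2,h_3)\,x_1(t_1)x_2(t_2)x_1(t_3)$. The polynomials $W_\delta$ are
\[
\frac{h_2}{h_1t_1},\qquad \frac{h_3(t_1+t_3)}{h_2t_2t_3},\qquad \frac1{t_3},\qquad \frac{t_1+t_3}{t_1t_2}.
\]
In the coordinates $m_i=v(h_i)$, $a_j=v(t_j)$, the cone $\cV$ is given by
\begin{gather*}
a_1\le m_2-m_1,\qquad a_2\le m_3-m_2,\qquad a_2+a_3-a_1\le m_3-m_2,\\
a_3\le0,\qquad a_2\le0,\qquad a_1+a_2\le a_3 .
\end{gather*}
Any finite set of solutions with $m_1+m_2+m_3>0$ defines a six-dimensional monoid.
\end{example}

\begin{remark}
Every admissible cone becomes reduced after some rays are omitted, but we give no polyhedral test for reducedness in general. No test is needed in the next corollary or in Theorem~\ref{idemp_thm}.
\end{remark}

\begin{corollary}
Poisson monoids with group $G$ and finite divisor class group are in bijection with sets of primitive vectors of $\cV$ whose restrictions to $\fX(G)$ are linearly independent. Every Poisson monoid with group $G$ is the quotient by $(\KK^\times)^k$ of such a monoid with group $G\times(\KK^\times)^k$.
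\end{corollary}

\begin{proof}
Let $a_1,\dots,a_k$ correspond to the boundary divisors of $X$. The sequence
\[
\fX(G)\to\ZZ^k\to\Cl X\to\Cl G\to0
\]
is exact, and $\Cl G$ is finite. So $\Cl X$ is finite exactly when the restrictions of the $a_j$ are independent. Any vectors with independent restrictions span a reduced admissible cone, since characters take values of arbitrary signs on them.

For $G\times(\KK^\times)^k$ the cone is $\cV\times\QQ^k$. The vectors $(a_j,\epsilon_j)$, where $\epsilon_j$ is the standard basis of $\ZZ^k$, define an algebra whose subalgebra of $(\KK^\times)^k$-invariants is $\KK[X]$.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}\label{proof_sec}

We first find the invariant monomial valuations. Then we construct a log Fano completion of $G$, deduce finite generation, and collect the results.

\subsection{Invariant valuations}

\begin{lemma}\label{inv_lem}
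Invariant Poisson valuations are exactly the $v_a$ with $a\in\cV\cap N$.
\end{lemma}

\begin{proof}
By Proposition~\ref{toric_prop} we only have to decide when $v=v_a$ is invariant. It is fixed by $T\times T$, and $G$ is generated by $T$ and the subgroups $x_i$. So it suffices to show that $\delta\in\Theta_v$ if and only if $v(W_\delta)\ge0$.

Let $\delta$ come from left multiplication by $x_i$. Pass to a chart whose word starts with $i$; the valuation $v$ is monomial there as well. In the coordinates $s=\alpha_i(h)t_1,h,t_2,\dots,t_\ell$ we have $\delta=\partial/\partial s$, whence $W_\delta=1/s$. If $\delta\in\Theta_v$, then $0=v(\delta s)\ge v(s)$. Conversely, $v(s)\le0$ implies $\delta\in\Theta_v$, because $s\delta\in\Theta_v$. For right multiplication take a word ending with $i$ and put $s=t_\ell$.
\end{proof}

\subsection{A completion of the group}

\begin{lemma}\label{compl_lem}
There is a normal projective $(G\times G)$-variety $Y_0\supseteq G$ such that $Y_0\setminus G$ is the support of an effective ample Cartier divisor, and the valuations of all its components are monomial.
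\end{lemma}

\begin{proof}
First let $G=P$. Embed $H$ into some $\mathrm{SL}(V)$, and let $Y_0$ be the normalization of the closure $\overline P$ of $P$ in $\mathbb P(\KK\oplus\mathrm{End}\,V)$. The hyperplane at infinity gives the ample divisor.

The set $\overline P\setminus P$ is covered by affine open subsets of $\overline P$ whose algebras are generated by $y=1/x$ and the ratios $x'/x$, where $x$ is a fixed matrix entry and $x'$ is any entry. By~\eqref{pi_eq}, the bracket of two entries is a quadratic form in the entries. So each of these algebras is closed under the bracket. It is also preserved by the derivation $y^{-1}\{y,\cdot\,\}$, since $\{y,x'/x\}=-y\{x,x'\}/x^2$.

Derivations and Poisson brackets of a finitely generated domain over $\KK$ extend to its normalization~\cite{Kal}. By Lemma~\ref{poisson_lem}, the valuations of the components of $Y_0\setminus P$ are Poisson. They are invariant, hence monomial.

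In general, take the normalization of this variety in $\KK(G)$. The extensions of a monomial valuation to $\KK(G)$ are permuted transitively by the kernel of the isogeny. One of them is monomial and so is fixed by the kernel. Thus it is the only one.
\end{proof}

We use the standard terminology for singularities of pairs~\cite{KM}.

\begin{lemma}\label{klt_lem}
Let $G$ be open in a normal variety $Y$. Suppose that $Y\setminus G$ is the support of an effective Cartier divisor $F_0$ whose components have monomial valuations. Put $\Gamma=-\dv\Omega$ and $F=\dv\Delta+mF_0$ with $m$ large. Then $\Gamma-\varepsilon F$ is effective and the pair $(Y,\Gamma-\varepsilon F)$ is klt for all small rational $\varepsilon>0$.
\end{lemma}

\begin{proof}
On $G$ we have $\Gamma=\dv\Delta$, and the components of $F_0$ occur in $\Gamma$ with coefficient one by Lemma~\ref{monom_lem}. So $\Gamma$ and $F$ are effective and have the same support. Take $K_Y=\dv\Omega$, so that $K_Y+\Gamma=0$. The log discrepancy of a divisor $E$ over $Y$ equals
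\begin{equation}\label{discr_eq}
1+\ord_E\Omega+\varepsilon\ord_EF .
\end{equation}
If the center of $E$ lies in the support of $F$, this is positive by Lemma~\ref{monom_lem}. Otherwise the center meets the smooth set $\{\Delta\ne0\}\subseteq G$. There $\Omega$ is regular, so $\ord_E\Omega\ge0$.
\end{proof}

\subsection{Finite generation}
We need two results of~\cite{BCHM}.
\begin{enumerate}
\item[(i)] Given a klt pair and finitely many exceptional divisors of log discrepancy at most one, there is a projective birational morphism from a $\QQ$-factorial variety whose exceptional divisors are exactly these (Corollary~1.4.3).
\item[(ii)] If $(Y,\Gamma')$ is a projective $\QQ$-factorial klt pair and $-(K_Y+\Gamma')$ is ample, then $Y$ is a Mori dream space (Corollary~1.3.2). In particular, the section ring of every divisor on $Y$ is finitely generated.
\end{enumerate}
In (ii), ``ample'' may be replaced by ``nef and big'', by perturbing $\Gamma'$ with Kodaira's lemma.

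Let $\sigma$ be admissible, let $\chi\in\fX(G)$ be positive on $\sigma\setminus\{0\}$, and let $S$ be the set of valuations $v_a$ for the primitive vectors $a$ on the rays of $\sigma$. As $\chi$ is invertible on $G$, the centers of these valuations on $Y_0$ lie outside $G$.

Apply Lemma~\ref{klt_lem} to $Y_0$. The divisor $F$ is ample. By~\eqref{discr_eq}, the log discrepancy of $v\in S$ is $\varepsilon v(F)$, which is less than one for small $\varepsilon$. By (i), there is a morphism $\varphi\colon Y\to Y_0$ extracting exactly those members of $S$ that are not divisors on $Y_0$. The divisor $\Gamma'=-\dv_Y\Omega-\varepsilon\varphi^*F$ is effective, the pair $(Y,\Gamma')$ is klt, and $-(K_Y+\Gamma')=\varepsilon\varphi^*F$ is nef and big. So (ii) applies.

Let $E$ be the sum of the prime divisors on $Y$ that lie over $Y_0\setminus G$ and do not belong to $S$. A rational function lies in $A(\sigma)$ if and only if all its poles on $Y$ are components of $E$. Therefore
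\[
A(\sigma)=\bigcup_{m\ge0}H^0(Y,mE).
\]
This is a quotient of the section ring of $E$, so it is finitely generated.

\subsection{End of the proof}
The algebra $A(\sigma)$ is normal, it is $(G\times G)$-stable by Lemma~\ref{inv_lem}, and $A(\sigma)[\chi^{-1}]=\KK[G]$. Hence $X(\sigma)$ is an affine monoid with group $G$.

Recall that if a normal noetherian domain is a locally finite intersection of discrete valuation rings of its fraction field, then its localization at every prime of height one is among these rings~\cite[Theorem~12.3]{Ma}. So all boundary valuations of $X(\sigma)$ belong to $S$, and $X(\sigma)$ is Poisson. By Lemma~\ref{klt_lem} with $F_0=\dv\chi$, it underlies a klt pair. Thus it has rational singularities~\cite[Theorem~5.22]{KM}.

If $\sigma$ is reduced, then~\eqref{boundary_eq} shows that every member of $S$ is a boundary valuation. So a reduced cone is determined by its monoid.

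Conversely, let $X$ be a Poisson monoid. By Proposition~\ref{toric_prop} and Lemma~\ref{inv_lem}, its boundary valuations are given by primitive vectors of $\cV$. They span an admissible cone $\sigma$, and $X=X(\sigma)$ by~\eqref{boundary_eq}. By the fact just recalled, none of them can be omitted from~\eqref{boundary_eq}. So they lie on the rays of $\sigma$, and $\sigma$ is reduced. \qed

\section{Idempotent elements}

Let $\Lambda$ be the lattice of one-parameter subgroups $t\mapsto t^\mu$ of $T$. For $\mu_1,\dots,\mu_k\in\Lambda$ put
\begin{equation}\label{path_eq}
v^{\mu_1,\dots,\mu_k}(f)=\ord_{t=0}f(g\,t^{\mu_1}b_1t^{\mu_2}\cdots b_{k-1}t^{\mu_k}g'),
\end{equation}
where $g,g'\in G$ and $b_j\in B$ are general.

\begin{lemma}\label{path_lem}
Formula~\eqref{path_eq} defines an invariant Poisson valuation.
\end{lemma}

\begin{proof}
It is the restriction of $\ord_{t=0}$ along a dominant map $G\times B^{k-1}\times G\times\KK^\times\to G$, and it is clearly invariant. Give the source the product Poisson structure, with the zero bracket on $\KK^\times$. The map is Poisson, because the multiplication is Poisson and $\pi$ vanishes on $T$. The valuation $\ord_{t=0}$ is Poisson, because the structure is regular at $t=0$ and $t$ commutes with all functions.
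\end{proof}

\begin{definition}
An affine monoid is \emph{regular in codimension one} if every boundary divisor contains a dense orbit $GeG$, where $e$ is an idempotent.
\end{definition}

Regularity is meant here in the sense of semigroup theory. A reductive monoid is a union of such orbits~\cite{Pu,Re}, so the next theorem contains the classification of reductive monoids.

Let $W$ be the Weyl group of $L$. For a cone $\tau\subseteq\Lambda_\QQ$, let $A_\tau\subseteq\KK[G]$ be the span of the matrix coefficients of all finite-dimensional $G$-modules whose $T$-weights lie in $\tau^\vee$.

\begin{theorem}\label{idemp_thm}
Let $G$ be of parabolic type. The map $\tau\mapsto\Spec A_\tau$ is a bijection between $W$-invariant strictly convex rational polyhedral cones in $\Lambda_\QQ$ and affine monoids with group $G$ that are regular in codimension one. These monoids are Poisson and have rational singularities. A representation of $G$ extends to $\Spec A_\tau$ if and only if its weights lie in $\tau^\vee$.
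\end{theorem}

\begin{proof}
For $f\in\KK[G]$, the inequality $v^\mu(f)\ge0$ says that every right translate of $f$ has a limit under $t^\mu$ as $t\to0$. Equivalently, $\mu$ is nonnegative on the weights of the module spanned by these translates. The function $f$ is a matrix coefficient of this module. Moreover, this module is a subquotient of any module of which $f$ is a matrix coefficient. So, for any generators $\mu_j$ of $\tau$,
\begin{equation}\label{tau_eq}
A_\tau=\{f\in\KK[G]\mid v^{\mu_j}(f)\ge0\text{ for all }j\}.
\end{equation}
A module embeds into a sum of copies of the span of its matrix coefficients. Hence these coefficients lie in $A_\tau$ exactly when its weights lie in $\tau^\vee$.

Let $\tau$ be as in the theorem. Averaging over $W$, we find a character of $G$ positive on $\tau\setminus\{0\}$. By Lemmas~\ref{inv_lem} and~\ref{path_lem}, we get $A_\tau=A(\sigma)$ for an admissible cone $\sigma$, and Theorem~\ref{main_thm} applies. Each boundary divisor of $\Spec A_\tau$ is the center of some $v^{\mu_j}$. This center is the closure of $Ge_jG$, where $e_j=\lim_{t\to0}t^{\mu_j}$ is an idempotent. So the monoid is regular in codimension one.

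Every lattice point of $\tau^\vee$ is an extreme weight of a simple $G/G_u$-module. All weights of this module lie in $\tau^\vee$, since $\tau^\vee$ is convex and $W$-invariant. Thus $\tau^\vee$ is spanned by the weights of representations of the monoid, and the map is injective.

Finally, let $X$ be regular in codimension one, and let $D=\overline{GeG}$ be a boundary divisor. Every idempotent lies in the closure of a maximal torus~\cite[Chapter~6]{Pu}. So after conjugation $e=\lim_{t\to0}t^\mu$ for some $\mu\in\Lambda$. The center of $v^\mu$ is $D$, whence $v^\mu$ is a positive multiple of $\ord_D$. Let $\tau$ be spanned by the $W$-orbits of these $\mu$ for all $D$. A character vanishing on the boundary is positive on all these vectors, so $\tau$ is strictly convex. Since $v^{w\mu}=v^\mu$ for $w\in W$, formulas~\eqref{boundary_eq} and~\eqref{tau_eq} give $\KK[X]=A_\tau$.
\end{proof}

\begin{example}
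If $G$ is a Borel subgroup, then $W$ is trivial and all strictly convex rational polyhedral cones are allowed. For invertible upper triangular matrices, the positive orthant gives the monoid of all upper triangular matrices.
\end{example}

\section{Boundary divisors and the dual group}

In this section $G=P$, except in Theorem~\ref{path_thm}. Let $\rho$ be the half-sum of the positive roots of $H$.

For an invariant valuation $v$ and a $P$-module $V$, let $v(V)$ be the least value of $v$ on the matrix coefficients of $V$. By the Cartan decompositions of $H$ and $L$ over the valued field $\KK(P)$, there are a unique dominant $\lambda\in\Lambda$ and a unique $L$-dominant $\mu\in\Lambda$ with the following property. If $V$ is an $H$-module, then $v(V)$ is the minimum of $\lambda$ on the weights of $V$. If $V$ is an $L$-module, then it is the minimum of $\mu$. We call $(\lambda,\mu)$ the \emph{type} of $v$.

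\begin{theorem}\label{dual_thm}
Let $\widehat L\subseteq\widehat H$ be the Langlands dual groups of $L$ and $H$. The number of $a\in\cV\cap N$ such that $v_a$ has type $(\lambda,\mu)$ equals the multiplicity of the simple $\widehat L$-module of highest weight $\mu$ in the simple $\widehat H$-module of highest weight $\lambda$.
\end{theorem}

For upper triangular matrices these multiplicities are the Kostka numbers. So a Poisson monoid with this group is given by a finite set of Gelfand--Tsetlin patterns.

\begin{theorem}\label{path_thm}
Let $G$ be of parabolic type. An invariant valuation is Poisson if and only if some positive multiple of it has the form~\eqref{path_eq}. In particular, the class of Poisson monoids depends only on the algebraic group $G$.
\end{theorem}

Both proofs are given at the end of the section.

\begin{lemma}\label{delta_lem}
If $v$ has type $(\lambda,\mu)$, then $v(\Delta)=-\langle\lambda+\mu,\rho\rangle$.
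\end{lemma}

\begin{proof}
Let $V_1$ be the simple $H$-module of highest weight $2\rho$, and let $V_2$ be dual to the simple $L$-module of highest weight $2\rho$. Let $f_1$ be the $(B^-\times B^-)$-semi-invariant matrix coefficient of $V_1$, and $f_2$ the $(B\times B)$-semi-invariant matrix coefficient of $V_2$.

On $H$, the divisor of $f_1$ is twice the reduced complement of $B^-w_0B^-$. Its restriction to $P$ is still twice a reduced divisor, since the multiplication $P\times B^-\to H$ is smooth. The divisor of $f_2$ is twice the reduced complement of $Bw_JB$ in $P$. Each component of the latter contains $B$, while $f_1|_B\ne0$. So $\dv(f_1f_2)$ is twice the reduced divisor $P\setminus G^\circ$.

By Lemma~\ref{chart_lem}(c), $\Delta$ has no zeros on $G^\circ$. Each component of $P\setminus G^\circ$ is the closure of a double Bruhat cell. Its valuation is therefore Poisson by Lemma~\ref{poisson_lem}, and so monomial. By Lemma~\ref{monom_lem}, $\Delta$ has a simple zero along it. Hence $\Delta^2/(f_1f_2)$ is invertible on $P$, so it is proportional to a character. Under left multiplication by $T$, the functions $\Delta$, $f_1$, $f_2$ have weights $0$, $2\rho$, $-2\rho$. Thus this character is trivial.

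The $(P\times P)$-translates of $f_k$ span all matrix coefficients of $V_k$, so $v(f_k)=v(V_k)$. Both modules have lowest weight $-2\rho$, and the claim follows.
\end{proof}

Put $O=\KK[[t]]$ and $\mathcal K=\KK((t))$. Let $\Gr=H(\mathcal K)/H(O)$ be the affine Grassmannian with base point $o$. Consider the $P$-stable varieties
\[
\Gr^{\lambda,\mu}=H(O)t^\lambda o\;\cap\;P_u(\mathcal K)L(O)t^\mu o .
\]
They partition $\Gr$. It is known that $\dim\Gr^{\lambda,\mu}\le\langle\lambda+\mu,\rho\rangle$, and that the number of irreducible components of this dimension is the multiplicity from Theorem~\ref{dual_thm}. See~\cite{MV} for $P=B$, and~\cite[Sections~2 and~3]{BG}, \cite{HKM} in general.

If $Q\subseteq P$ is a closed subgroup, then in any representation the image of $Q(O)$ lies in the $O$-span of the image of $Q$. Therefore, for $x,y\in P(\mathcal K)$ and $f\in\KK[P]$,
\begin{equation}\label{span_eq}
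\min_{q\in Q(O)}\ord_tf(xqy)=\ord_tf(xqy)\quad\text{for general }q\in Q .
\end{equation}
In particular, the number $\nu_x(f)=\min_{g\in P}\ord_tf(xg)$ depends only on the point $xo$.

Let $Z\subseteq\Gr$ be an irreducible constructible subset of finite dimension. By the Iwasawa decomposition, its geometric generic point is represented by an element of $B$ with entries in Laurent polynomials. So there are an irreducible variety $\Sigma$ and a morphism $\gamma\colon\Sigma\times\KK^\times\to P$ such that $s\mapsto\gamma(s,t)o$ maps $\Sigma$ dominantly to $\overline Z$. Define a valuation by
\[
v_Z(f)=\ord_tf(\gamma(s,t)g)\quad\text{for general }s\in\Sigma,\ g\in P .
\]
For each $f$, this equals $\nu_x(f)$ at a general point $xo\in Z$. Hence $v_Z$ depends only on $\overline Z$. If $\overline Z$ is $P$-stable, then $v_Z$ is invariant. Whenever $v_Z$ is invariant, it has type $(\lambda,\mu)$ exactly when a general point of $Z$ lies in $\Gr^{\lambda,\mu}$.

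The next lemma is a version of the dimension formula for contact loci~\cite{ELM}.

\begin{lemma}\label{arc_lem}
Let $v=c\ord_D$ be an invariant valuation of type $(\lambda,\mu)$. There is an irreducible constructible set $Z_v\subseteq\Gr$ with $v_{Z_v}=v$ whose closure contains every $Z$ with $v_Z=v$. Moreover,
\[
\dim Z_v=\langle\lambda+\mu,\rho\rangle-c\,(1+\ord_D\Omega).
\]
\end{lemma}

\begin{proof}
For $c=0$ take $Z_v=\{o\}$. Let $c>0$. Starting from $Y_0$, blow up the center of $v$ repeatedly. The centers are invariant, and eventually $\cO_v$ is the local ring of a divisor~\cite[Lemma~2.45]{KM}. Removing an invariant closed subset, we get a smooth $(P\times P)$-variety $Y=P\cup D$ with $D$ smooth. Put $\kappa=\ord_D\eta_0$.

Let $C\subseteq P(\mathcal K)$ be the set of arcs $\Spec O\to Y$ that meet $D$ with multiplicity $c$. For $m>c$, their jets modulo $t^m$ form an irreducible variety $C_m$ of dimension $nm-c$. In a faithful representation, the entries of $x$ and $x^{-1}$ have poles of bounded order along $D$. So, for large $m$, we have $x^{-1}y\in P(O)$ whenever $x,y\in C$ have the same jet. Thus $x\mapsto xo$ induces a map $C_m\to\Gr$. It is a morphism, since jets lift to arcs locally on $C_m$. Let $Z_v$ be its image.

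The fibers of this morphism are the orbits of the right action of $P(O/t^m)$. The differential of the orbit map at $x$ is the reduction modulo $t^m$ of the map $\Lie P\otimes O\to x^*T_Y$, whose determinant has order $c\kappa$. So for large $m$ the orbits have dimension $nm-c\kappa$, and $\dim Z_v=c(\kappa-1)$. Since $\ord_D\Omega=-\kappa-\ord_D\Delta$, Lemma~\ref{delta_lem} gives the required formula.

For $f\in\KK[P]$, $x\in C$ and $g\in P$, we have $\ord_tf(xg)\ge v(f)$. Equality holds for $g=1$ if $x$ passes through a general point of $D$. Hence $v_{Z_v}=v$.

Finally, let $v_Z=v$. Then the map $(s,g,t)\mapsto\gamma(s,t)g\in Y$ is defined at the generic point of $\{t=0\}$, and it pulls $D$ back to $c$ times this divisor. So $\gamma(s,t)g\in C$ for general $s$ and $g$, whence $Z\subseteq\overline{Z_v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual_thm}]
Let $v$ be an invariant monomial valuation of type $(\lambda,\mu)$. By Lemmas~\ref{monom_lem} and~\ref{arc_lem}, $\dim Z_v=\langle\lambda+\mu,\rho\rangle$. So $\overline{Z_v}$ is the closure of a component of $\Gr^{\lambda,\mu}$ of this dimension, and it determines $v$.

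Conversely, such a component $Z$ is $P$-stable. So $v=v_Z$ is invariant of type $(\lambda,\mu)$, and $Z\subseteq\overline{Z_v}$. Comparing dimensions by the same two lemmas, we see that $v$ is monomial and $\overline Z=\overline{Z_v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{path_thm}]
One implication is Lemma~\ref{path_lem}. For the other we fold a geodesic in the building, an idea used in~\cite{GL,HKM}. An invariant valuation of $\KK(G)$ is determined by its restriction to $\KK(P)$, so we may assume that $G=P$. Let $v=\ord_D$ be invariant and Poisson, of type $(\lambda,\mu)$.

Choose a positive integer $e$ divisible by all nonzero values of $\lambda$ on the roots. Let $E=\KK(P)$, let $\varpi$ be a uniformizer of $v$, and put $E'=E(s)$ and $\cO'=\cO_v[s]$, where $s^e=\varpi$. We use the Cartan and Iwasawa decompositions over $E$, see~\cite[4.4.3 and 7.3.1]{BT}. Write the generic point $x\in P(E)$ as $k\varpi^\lambda k'$ with $k,k'\in H(\cO_v)$. Put $y_j=ks^{j\lambda}H(\cO')$ for $0\le j\le e$.

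By the choice of $e$, the segment from $(j-1)\lambda/e$ to $j\lambda/e$ lies in a closed alcove. The Iwahori subgroup $\mathcal I\subseteq H(E)$ of this alcove fixes the cosets of $s^{(j-1)\lambda}$ and $s^{j\lambda}$. Since $k\in B_u(E)\,N_H(T)(E)\,\mathcal I$, we get
\[
y_{j-1}=z_jH(\cO'),\qquad y_j=z_js^{\mu_j}H(\cO'),
\]
where $z_j\in B(E')$ and $\mu_j$ is conjugate to $\lambda$ under the Weyl group of $H$. As $B(E')\cap H(\cO')=B(\cO')$, it follows that
\[
x=b_0s^{\mu_1}b_1\cdots b_{e-1}s^{\mu_e}g,\qquad b_j\in B(\cO'),\quad g\in P(\cO').
\]

This identity holds on the covering $s^e=\varpi$ of an open subset of $Y=P\cup D$ that meets $D$. Every arc in this subset that meets $D$ with multiplicity $e$ lifts to the covering, with $\ord_ts=1$. Hence a dense constructible subset of $Z_{ev}$ lies in the irreducible set
\[
Z=B(O)t^{\mu_1}B(O)\cdots B(O)t^{\mu_e}o .
\]

Put $\theta=\sum\mu_j$. The set $Z$ lies in $B_u(\mathcal K)t^\theta o$ and in the closure of $H(O)t^{e\lambda}o$. So $\dim Z\le\langle e\lambda+\theta,\rho\rangle$. It also meets $\Gr^{e\lambda,e\mu}$, so $e\mu-\theta$ is a sum of positive coroots by~\cite[Theorem~3.2]{MV} applied to $L$. Therefore
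\[
\dim Z\le e\langle\lambda+\mu,\rho\rangle=\dim Z_{ev}.
\]
Thus $\overline Z=\overline{Z_{ev}}$ and $v_Z=ev$.

All points of $Z$ are obtained with polynomial loops of bounded degree in $B_u$ in place of the factors $B(O)$. So $v_Z(f)$ is the minimum of $\nu_x(f)$ over $xo\in Z$. By~\eqref{span_eq},
\[
ev(f)=\ord_tf(b_0t^{\mu_1}b_1\cdots b_{e-1}t^{\mu_e}g)
\]
for general $b_j\in B$ and $g\in P$. Since $v$ is invariant, we may replace $b_0$ by a general element of $P$. This is~\eqref{path_eq}.
\end{proof}

\section{Singularities of arbitrary monoids}

We finish by showing that without the Poisson condition there is no restriction on singularities. Let $B_r$ be the group of invertible upper triangular $r\times r$ matrices.

\begin{theorem}\label{wild_thm}
Let $z$ be a point of a normal variety $Z$. For all large $r$ there are an affine monoid $X$ with group $B_r$, a point $x\in X$, and $k\ge0$ such that $(X,x)$ and $(Z\times\AA^k,(z,0))$ have a common \'etale neighborhood.
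\end{theorem}

\begin{proof}
We may assume that $Z$ is affine. Then it is the normalization of an irreducible hypersurface $\{g=0\}\subseteq\AA^m$. Choose coordinates $y_1,\dots,y_m$ so that $g_1=\partial g/\partial y_1\ne0$ and the image $y^0$ of $z$ has no zero coordinates. The polynomials $g$ and $h=g_1^2$ are coprime, so
\[
Q=\{g(y)+q\,h(y)=0\}\subseteq(\KK^\times)^m\times\AA^1
\]
is the spectrum of $\KK[y_1^{\pm1},\dots,y_m^{\pm1}][g/h]$.

We first compare $Q$ with $Z\times\AA^1$, as in Tougeron's implicit function theorem. By Taylor's formula,
\[
g(y_1+ug_1,y_2,\dots,y_m)=g+(u+u^2\psi)\,h
\]
for a polynomial $\psi(y,u)$. The maps $(y,u)\mapsto(y_1+ug_1,y_2,\dots,y_m,u)$ and $(y,u)\mapsto(y,u+u^2\psi)$ fix $(y^0,0)$ and are \'etale there. So $\{g=0\}\times\AA^1$ and $Q$ have a common \'etale neighborhood at this point. Normalization commutes with \'etale base change. Hence the singularity of $Z\times\AA^1$ at $(z,0)$ occurs on the normalization of $Q$.

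Now let $x_{ij}$ be the entries on $B_r$ and $d$ the determinant. Put $z_{ij}=d^{\,j-i}x_{ij}$ for $i\le j$, and let $A_0$ be the polynomial algebra in the $z_{ij}$. Then $d=\prod z_{ii}$ and $A_0[d^{-1}]=\KK[B_r]$. Each $z_{ij}$ is an eigenvector of $T\times T$. The vector fields of left and right multiplication by simple root subgroups send $z_{ij}$ to $0$, $dz_{i+1,j}$ or $dz_{i,j-1}$, and they annihilate $d$.

The $(T\times T)$-invariant Laurent monomials in the $z_{ij}$ with $i<j$ form a primitive sublattice of rank at least $\binom r2-2r$. For large $r$, we take $y_1,\dots,y_m$ to be part of a basis of this sublattice. Choose a monomial $\zeta$ in the same variables with $\zeta g(y),\zeta h(y)\in A_0$, and put
\[
A=A_0\bigl[\zeta g/d,\ \zeta h/d\bigr].
\]
The two new generators are eigenvectors of $T\times T$, and the vector fields above map them into $A_0$. Hence $A$ is $(B_r\times B_r)$-stable, and the normalization $X$ of $\Spec A$ is an affine monoid with group $B_r$.

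Let $A_1$ be the algebra of Laurent polynomials in all $z_{ij}$ except $z_{11}$, and put $s=h/z_{11}$. Inverting these $z_{ij}$ and $s$ in $A$, we obtain
\[
A_1[z_{11},\,g/z_{11},\,s^{\pm1}]=A_1[g/h][s^{\pm1}].
\]
Here $s$ is transcendental over the fraction field of $A_1$. So $\Spec A$ contains the product of $Q$ and a torus as an open subset, and the theorem follows.
\end{proof}

\end{document}
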